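\documentclass[amsmath,amssymb,twocolumn,prb,aps]{revtex4-1}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Beyond the runaway flow: exact bounds and a solvable metal for disordered quadratic band crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quadratic band crossings with Coulomb interactions and short-range disorder directly in three dimensions, without expanding in either coupling. One-loop calculations show that disorder destabilizes the Abrikosov non-Fermi liquid, but they cannot determine what replaces it. We first derive two inequalities that hold at any coupling. One excludes the Abrikosov fixed point for $N\ge2$ flavors with flavor-dependent potential disorder, provided its dynamical exponent exceeds $3/2$. The other bounds the averaged interaction between trapped charges by a Thomas--Fermi form for every $N$. We then solve the strong coupling problem for many flavors mixed by the disorder, with an error bound on the energy that is uniform in the volume. The flow ends in a metal. At weak disorder we obtain its compressibility in closed form for arbitrary cubic anisotropy, mass asymmetry and time-reversal breaking, and show that its screening is metallic. For isotropic bands of mass $m$, the diffusion constant at the node is $5\hbar/12m$, independent of disorder and interaction strengths. Whether the single-flavor problem is metallic remains open.
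\end{abstract}
\maketitle

\section{Introduction}

A semimetal screens the Coulomb interaction only partially, so the long-range force can control its low energy physics. The clearest example is the three dimensional quadratic band crossing found in HgTe, gray tin and some pyrochlore iridates. Abrikosov and Beneslavskii argued that it hosts a non-Fermi liquid with dynamical exponent $z<2$, in which static charges interact as $r^{-z}$~\cite{Abrikosov,Moon}. The clean phase is expected to exist when the number $N$ of crossings exceeds a critical value, estimated as $1.86$ by functional renormalization~\cite{JH}.

Disorder is as relevant as the interaction in this problem. Lai, Roy and Goswami derived perturbative flow equations and argued from the self-consistent Born approximation that the non-interacting system becomes diffusive~\cite{LRG}. Nandkishore and Parameswaran treated both couplings at one loop in $d=4-\epsilon$, and found that the Abrikosov fixed point is unstable and that the flow runs away~\cite{NP}. Extrapolating this flow, they conjectured a non-interacting description of the strong coupling regime, with a possible localized phase. Mandal and Nandkishore included magnetic disorder and unequal band masses, again at one loop and with isotropic bands~\cite{MN}. Later work addressed transport perturbatively in the disorder~\cite{MF}, or without interactions~\cite{MZ}. To our knowledge, the interacting problem has not been controlled once the disorder becomes strong.

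Here we work in $d=3$ at arbitrary couplings and obtain three results.
\begin{enumerate}
\item For $N\ge2$, flavor-dependent potential disorder of any strength prevents the Abrikosov fixed point from being the long distance limit, provided $z>3/2$ [Eq.~(\ref{ccfs})].
\item For any $N$, the averaged interaction between two impurity wells has a Fourier transform that is bounded above, and hence no repulsive $r^{-z}$ tail [Eq.~(\ref{TF})].
\item When the disorder mixes many flavors, the interacting ground state energy converges to that of a solvable theory, uniformly in the volume [Eq.~(\ref{main})]. This theory describes the entire crossover from the semimetal to a metal [Eqs.~(\ref{nu}), (\ref{Veff0}) and (\ref{D})].
\end{enumerate}
Our large-$N$ disorder is of Wegner's $N$-orbital type~\cite{Wegner79}. At $N=1$ the model is a lattice version of those in Refs.~\onlinecite{NP,MN}.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:exact} derives the two inequalities. Section~\ref{sec:largeN} controls the many-flavor limit, first without and then with interactions. Section~\ref{sec:metal} works out the resulting phase, and Sec.~\ref{sec:end} compares it with earlier conjectures and lists what is left open. A random matrix estimate is proved in the Appendix.

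\section{\label{sec:model}Preliminaries}

\subsection{Symmetry-constrained Hamiltonian}

We set $\hbar=2m=1$. The quadratic Hamiltonian allowed by cubic symmetry is
\begin{equation}
h(\mathbf k)=\xi k^2+\sum_{a=1}^5\gamma_a d_a(\mathbf k)\Gamma_a .\label{h}
\end{equation}
Here the $4\times4$ matrices $\Gamma_a$ obey $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$, and
\begin{gather*}
(d_1,d_2,d_3)=\sqrt3\,(k_yk_z,\,k_xk_z,\,k_xk_y),\\
d_4=\tfrac{\sqrt3}{2}(k_x^2-k_y^2),\qquad d_5=\tfrac12(3k_z^2-k^2).
\end{gather*}
The coefficients $\gamma_1=\gamma_2=\gamma_3$ and $\gamma_4=\gamma_5$ are nonzero. There are two doubly degenerate bands $\pm k^2/m_\pm(\hat{\mathbf k})$, and we assume $m_\pm>0$. By the \emph{isotropic model} we mean $\xi=0$, $\gamma_a=1$.

We will use two algebraic facts. First, the four states form an irreducible representation of the cubic double group. The momentum average of any function of $h$ is therefore a multiple of the identity.

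Second, $\Gamma_1\Gamma_2\Gamma_3\Gamma_4\Gamma_5=\pm1$, so no nonzero matrix anticommutes with all five $\Gamma_a$. The product of time reversal and a particle-hole operation would be such a matrix. Thus (\ref{h}) has no particle-hole symmetry, even when its spectrum is symmetric, and the class CII scenario proposed in Ref.~\onlinecite{NP} does not arise for this Hamiltonian.

\subsection{Regularization and flavor structure}

We use a periodic cubic lattice of unit spacing and odd side $L$, with $N$ flavors of four-component fermions. We take $h$ to equal (\ref{h}) for $k\le1$. In the rest of the zone it may be any bounded, piecewise continuous, cubic-symmetric function whose spectrum stays away from zero. Using (\ref{h}) throughout the zone is one choice.

The disorder is
\begin{equation}
V(x)=\sum_A\sqrt{W_A/N}\;M_A\otimes X_A(x).\label{V}
\end{equation}
The matrices $M_A$ run over $1$, $\Gamma_a$ and $i\Gamma_a\Gamma_b$ $(a<b)$, with strengths $W_0$, $W_1$ and $W_2$ respectively. The last type breaks time reversal. The $X_A(x)$ are independent real symmetric Gaussian matrices in flavor space, with zero mean and $\E X_{ij}X_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. We write
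\begin{equation}
W=\sum_AW_A=W_0+5W_1+10W_2 .
\end{equation}

The ensemble (\ref{V}) models point scatterers that connect different valleys as effectively as they scatter within one. For $N>1$ it differs from the \emph{flavor-blind} choice $X_A\propto1$ of Ref.~\onlinecite{NP}, and from the \emph{flavor-diagonal} choice of independent diagonal entries. Section~\ref{sec:exact} treats all three, while Secs.~\ref{sec:largeN} and \ref{sec:metal} use (\ref{V}).

The many-body Hamiltonian is
\begin{equation}
H=\psi^\dagger(h+V-\mu)\psi+\frac{\alpha}{2N}\sum_{\mathbf q\ne0}\frac{|n_{\mathbf q}-N\rho_{\mathbf q}|^2}{q^2},\label{H}
\end{equation}
where $n_x=\psi_x^\dagger\psi_x$ and $n_{\mathbf q}=L^{-3/2}\sum_xe^{-i\mathbf q\cdot x}n_x$. The Coulomb coupling $\alpha>0$ is arbitrary, and $\rho$ is an optional test charge. Omitting $\mathbf q=0$ supplies a neutralizing background. In three dimensions $C_0=\sup_LL^{-3}\sum_{\mathbf q\neq0}q^{-2}$ is finite.

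\section{\label{sec:exact}Constraints at Arbitrary Coupling}

In this section we set $\rho=0$ and single out one component of the disorder:
\begin{equation}
H=H'+\sum_xv_xO_x .
\end{equation}
The $v_x$ are independent Gaussians of variance $\Delta^2$ and density $p$, and they are independent of $H'$. The operator $H'$ contains the interaction and all remaining disorder.

\subsection{Instability of the Abrikosov fixed point}

We follow the argument of Chayes, Chayes, Fisher and Spencer~\cite{CCFS}. Adding a uniform field $\lambda\sum_xO_x$ shifts the mean of the Gaussian vector $(v_x)$ by $|\lambda|L^{3/2}/\Delta$ standard deviations. Two Gaussians shifted by $\delta$ standard deviations have total variation distance at most $\delta/\sqrt{2\pi}$. Hence every function $\Theta$ of the sample Hamiltonian with $0\le\Theta\le1$ obeys
\begin{equation}
|\E_\lambda\Theta-\E_0\Theta|\le\frac{|\lambda|L^{3/2}}{\sqrt{2\pi}\,\Delta}.\label{ccfs}
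\end{equation}
Finite-size scaling with dimension $y$ means that, for some such observables and $\lambda=tL^{-y}$, the average tends to a non-constant function of $t$ as $L\to\infty$. By (\ref{ccfs}), this requires $y\le3/2$.

To apply this bound we need a field whose dimension is known exactly. Conserved flavor densities provide one, as they do in the analysis of disordered QED$_3$ by Thomson and Sachdev~\cite{TS}. Let $N\ge2$ and $W_0>0$, with flavor-mixing or flavor-diagonal disorder. Choose $O_x=n_{x,1}$, the density of the first flavor, and fix the total particle number. In the clean system $\sum_xn_{x,1}$ commutes with $H$. Its ground state value changes when $\lambda$ reaches the finite-size gap, which scales as $L^{-z}$. Thus $y=z$ exactly.

We conclude that \emph{if $z>3/2$, the Abrikosov fixed point is not the scaling limit at any nonzero disorder strength, whatever the interaction.} The margin is large: $z\to2$ as $N\to\infty$, and the estimate $z\simeq2-4/(15N+4)$~\cite{Moon} exceeds $1.88$ for all $N\geq2$.

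For flavor-diagonal disorder the flavor populations stay conserved. The same reasoning then excludes any disordered fixed point with $z>3/2$ at which they respond on the scale $L^{-z}$, including fixed points beyond the reach of perturbation theory. For $N=1$ or flavor-blind disorder we may instead take $O_x=\psi_x^\dagger\Gamma_5\psi_x$. Equation (\ref{ccfs}) then bounds the dimension of strain, whose clean value is known only approximately.

\subsection{Screening of trapped charges}

Now let $O_x$ be the total density, or the density of one flavor, so that $0\le O_x\le O_{\max}$. This covers all three ensembles and every $N\geq1$ whenever $W_0>0$.

Let $F$ be the free energy at a temperature $T>0$. Fix any $v_-<v_+$ and define
\begin{gather}
D_xF=F|_{v_x=v_+}-F|_{v_x=v_-},\nonumber\\
U(x-y)=\E\,D_xD_yF\qquad(x\ne y).
\end{gather}
For a deep well $v_-$ and a high barrier $v_+$, the operation $D_x$ removes the electrons trapped at $x$. Then $U$ is the averaged, fully screened interaction between two such charges.

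Write $\partial_x=\partial/\partial v_x$. Let $u(v)=1/p(v)$ on $[v_-,v_+]$ and $u(v)=0$ elsewhere. Independence of the $v_x$ gives
\begin{equation}
U(x-y)=\E\,[u(v_x)u(v_y)\,\partial_x\partial_yF],\qquad x\neq y.
\end{equation}
Since $H$ is linear in $v$, the free energy is concave in $v$. For every complex $f$ we therefore have, sample by sample,
\[
\sum_{x,y}\bar f_xf_y\,u(v_x)u(v_y)\,\partial_x\partial_yF\le0 .
\]
It remains to bound the diagonal terms. The quantity $\partial_xF=\langle O_x\rangle$ is nonincreasing in $v_x$ and lies in $[0,O_{\max}]$. Therefore
\begin{align}
-\E\,u(v_x)^2\partial_x^2F&=\E\int_{v_-}^{v_+}\frac{dv_x}{p(v_x)}\,\big(-\partial_x\langle O_x\rangle\big)\nonumber\\
&\le\frac{O_{\max}}{\min_{[v_-,v_+]}p}\equiv K .
\end{align}
It follows that $\sum_{x\ne y}\bar f_xf_yU(x-y)\le K\sum_x|f_x|^2$. Choosing a plane wave for $f$ gives
\begin{equation}
\sum_{x\ne0}U(x)\,e^{-i\mathbf q\cdot x}\le K\qquad\text{for all }\mathbf q.\label{TF}
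\end{equation}
The constant $K$ does not depend on $L$, $T$, $\alpha$ or $h$. In particular, (\ref{TF}) holds at $T=0$.

Taking $f$ to be the indicator of a cube of side $r$ shows that the mean of $U$ over pairs of sites in the cube is at most $K/(r^3-1)$. A repulsive tail $U\sim r^{-s}$ with $s<3$ is therefore impossible in the infinite system. This excludes both the Abrikosov law $r^{-z}$ and the dielectric law $1/r$ for the interaction between wells. No assumption was made about whether the ground state conducts.

The argument combines an Efros--Shklovskii type of stability condition~\cite{ES} with Wegner's averaging over one site potential~\cite{Wegner81}. Metallic screening by localized states is familiar from mean field theories of the Coulomb glass~\cite{MP}, and (\ref{TF}) is an exact one-sided counterpart for interacting quantum particles.

The bound has two limitations. It relies on rare wells, as do related effects in Dirac semimetals~\cite{NHS}, so $K$ is exponentially large at weak disorder. It also contradicts Abrikosov scaling only if the wells carry a net charge, meaning that they are not all neutralized by bound carriers. The solution that follows has neither limitation.

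\section{\label{sec:largeN}The Many-Flavor Limit}

We now compute $\Omega_N(\mu,\rho)$, the disorder-averaged ground state energy of (\ref{H}) divided by $NL^3$.

We twice use the Gaussian Poincar\'e inequality. If a function $f$ of the disorder has differential $df=\Tr(B\,dV)$, then
\begin{equation}
{\rm Var}\,f\le\frac{8W}{N}\,\E\|B\|_2^2,\label{poincare}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A factor $2$ comes from the covariance of $X_A$. A factor $4$ comes from $\|\tr_{\rm spinor}(M_AY)\|_2\le2\|Y\|_2$.

\subsection{The disordered non-interacting problem}

Introduce a deterministic real potential $\phi(x)$, and let
\begin{gather*}
K_\phi=h+\phi+V-\mu,\\
\Omega_N^0(\phi)=(NL^3)^{-1}\,\E\,\Tr\min(K_\phi,0).
\end{gather*}
For $\eta>0$, write $G=(i\eta-K_\phi)^{-1}$ in flavor blocks $G_{ij}$ and set $\cG=\E N^{-1}\sum_iG_{ii}$. The identity $|\lambda|=\frac2\pi\int_0^\infty d\eta\,\lambda^2/(\lambda^2+\eta^2)$ gives
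\begin{align}
L^3\Omega^0_N(\phi)={}&\tfrac12\Tr(h+\phi-\mu)\nonumber\\
&-\frac1\pi\int_0^\infty d\eta\,\Tr(1+\eta\,\Im\cG).\label{Omega0}
\end{align}

The non-crossing self energy is the site-diagonal map
\[
\cS[Y](x)=\sum_AW_AM_AY(x,x)M_A .
\]
It is completely positive and has norm $W$. The corresponding Dyson equation is
\begin{equation}
\cM=(Z-\cS[\cM])^{-1},\qquad Z=\mu+i\eta-h-\phi.\label{dyson}
\end{equation}
We use two known facts about this equation~\cite{HRS,Speicher}. For every operator $Z$ with $\Im Z>0$, it has exactly one solution $\cM(Z)$ with $\Im\cM<0$. This solution is a conditional expectation of $(Z-\mathsf s)^{-1}$ for a fixed self-adjoint $\mathsf s$. The resolvent identity then gives
\begin{equation}
\|\cM(Z)-\cM(Z')\|\le\frac{\|Z-Z'\|}{\eta\eta'}\label{lip}
\end{equation}
whenever $\Im Z\ge\eta$ and $\Im Z'\ge\eta'$.

Define $\Omega_\infty^0(\phi)$ by replacing $\cG$ with $\cM$ in (\ref{Omega0}). The Appendix proves that, for $N\ge28$,
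\begin{equation}
|\Omega_N^0(\phi)-\Omega_\infty^0(\phi)|\le8\sqrt W\,N^{-1/5},\label{free}
\end{equation}
for all $L$, $\mu$ and $\phi$.

\subsection{Coulomb interactions and disorder}

We bound the interacting energy from both sides. For $\phi$ with zero mean, let
\begin{equation}
\cQ(\phi)=\frac1{L^3}\sum_{\mathbf q\ne0}\Big[\bar\phi_{\mathbf q}\rho_{\mathbf q}+\frac{q^2|\phi_{\mathbf q}|^2}{2\alpha}\Big],
\end{equation}
and define $\Psi_N=\max_\phi[\Omega_N^0(\phi)-\cQ(\phi)]$.

\noindent\textbf{(i) Lower bound.} Completing the square in each Coulomb mode gives the operator inequality
\[
H\ge\psi^\dagger K_\phi\psi-NL^3\cQ(\phi)
\]
for every $\phi$. Hence $\Omega_N\ge\Psi_N$.

\noindent\textbf{(ii) Upper bound.} Introduce an auxiliary temperature $\tau$, and let
\[
\Omega_N^\tau(\phi)=-\frac{\tau}{NL^3}\,\E\,\Tr\ln(1+e^{-K_\phi/\tau})\le\Omega_N^0(\phi).
\]
Choose $\phi$ to maximize the smooth concave function $\Omega_N^\tau-\cQ$. In each sample, take the Gibbs state of $\psi^\dagger K_\phi\psi$ at temperature $\tau$ as a trial state. With $\bar n=\E\langle n\rangle/N$, stationarity reads
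\[
\bar n_{\mathbf q}-\rho_{\mathbf q}=q^2\phi_{\mathbf q}/\alpha .
\]

We split the Coulomb energy into the contribution of $\bar n$ and that of its fluctuations. By stationarity, the first combines with $-L^{-3}\sum_x\phi_x\bar n_x$ to give $-\cQ(\phi)$. The entropy per site and flavor is at most $4\ln2<3$. Consequently
\begin{equation}
\Omega_N\le\Psi_N+3\tau+\frac{\alpha}{2N^2L^3}\sum_{\mathbf q\ne0}\frac{{\rm Var}\,n_{\mathbf q}}{q^2},\label{upper}
\end{equation}
where the variance includes both quantum and disorder fluctuations.

Write $n_{\mathbf q}=\psi^\dagger B\psi$, so that $\|B\|_2^2=4N$, and let $n_F$ be the Fermi function of $K_\phi$. By Wick's theorem the quantum variance is
\[
\Tr[B^\dagger(1-n_F)B\,n_F]\le4N .
\]
The disorder variance is that of $\Tr(Bn_F)$. In the eigenbasis of $K_\phi$, its gradient is $B$ multiplied entrywise by divided differences of the Fermi function. These are at most $1/4\tau$ in magnitude, so (\ref{poincare}) bounds the disorder variance by $2W/\tau^2$. The last term of (\ref{upper}) is therefore at most $2\alpha C_0/N+\alpha C_0W/(N\tau)^2$.

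We now set $\tau=N^{-2/3}$ and use (\ref{free}). With
\begin{equation}
\Omega_\infty(\mu,\rho)=\max_\phi\,[\Omega_\infty^0(\phi)-\cQ(\phi)],\label{Oinf}
\end{equation}
we have proved, for $N\ge28$, that
\begin{gather}
|\Omega_N(\mu,\rho)-\Omega_\infty(\mu,\rho)|\le\varepsilon_N,\label{main}\\
\varepsilon_N=\frac{8\sqrt W}{N^{1/5}}+\frac{3+\alpha C_0W}{N^{2/3}}+\frac{2\alpha C_0}{N}.\nonumber
\end{gather}
Neither $W$ nor $\alpha$ was assumed small. The error is independent of $L$, $\mu$ and $\rho$. It therefore controls the energy in the thermodynamic limit at fixed $N$, where the renormalization group flow has already reached strong coupling.

\section{\label{sec:metal}The Strong Coupling Phase}

\subsection{Equation of state}

At $\rho=0$, concavity and translation invariance put the maximum in (\ref{Oinf}) at $\phi=0$. Uniqueness and cubic symmetry then make $\cM(x,x)$ a multiple of the identity. Thus $\cM=(\zeta-h)^{-1}$ with a scalar $\zeta$. For $L\to\infty$,
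\begin{equation}
\zeta=\mu+i\eta-Wg(\zeta),\qquad g(\zeta)=\frac14\int_{\mathbf k}\tr\frac1{\zeta-h(\mathbf k)},\label{scalar}
\end{equation}
where $\int_{\mathbf k}=\int d^3k/(2\pi)^3$. All sixteen disorder channels enter through the single number $W$. The compressibility per flavor is
\[
\nu=-\partial_\mu^2\Omega_\infty=-\frac4\pi\,\Im g\quad\text{at }\eta\to0^+ .
\]

The imaginary part of (\ref{scalar}) reads $(1-WI)\,\Im\zeta=\eta$, with
\begin{equation}
I=\frac14\int_{\mathbf k}\tr|\zeta-h|^{-2}.\qquad\text{Hence }WI\le1 .\label{ward}
\end{equation}
To expand $g$ at small $\zeta$ we subtract its value at zero. For $\Im\zeta>0$, the radial integral of $1/(\zeta\mp k^2)\pm1/k^2$ over all momenta is $-i\sqrt\zeta/4\pi$ for the upper sign and $-\sqrt\zeta/4\pi$ for the lower sign. Momenta $k>1$ change the result only by $O(\zeta)$. Restoring the masses, we find
\begin{gather}
Wg(\zeta)=Wg(0)-2\beta\sqrt\zeta+O(W|\zeta|),\label{gexp}\\
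\beta=\beta_1+i\beta_2=\frac{W}{16\pi}\Big(\langle m_-^{3/2}\rangle+i\langle m_+^{3/2}\rangle\Big).\nonumber
\end{gather}
Here the brackets denote angular averages, and $g(0)$ is real.

Measure energies from the shifted node, $E=\mu-Wg(0)$. Let $\eta\to0^+$, and then let $W\to0$ with $E/W^2$ bounded. This is the scaling limit in which the running disorder coupling is of order one or larger.

Since $|g|^2\le I\le1/W$, the solution $\zeta$ is small. Equation (\ref{gexp}) then gives $|\zeta-E|\le{\rm const}\,W|\zeta|^{1/2}$, so $|\zeta|\le{\rm const}\,W^2$. Conversely, momenta $k^2\lesssim|\zeta|$ give $I\ge{\rm const}\,|\zeta|^{-1/2}$, so (\ref{ward}) forces $|\zeta|\ge{\rm const}\,W^2$. Thus $s=\sqrt\zeta=s_1+is_2$ is of order $W$, lies in the closed first quadrant, and satisfies
\begin{equation}
s^2-2\beta s-E=O(W^3).\label{quad}
\end{equation}

Let $\chi=\chi_1+i\chi_2=\sqrt{\beta^2+E}$ be the square root in the first quadrant. Because $E$ is real, $\chi_1\chi_2=\beta_1\beta_2$. The root $\beta-\chi$ of the quadratic is therefore either zero or outside the closed first quadrant, and both cases are excluded. Hence $s=\beta+\chi$. Up to relative corrections that vanish with $W$,
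\begin{equation}
\nu(E)=\frac{8}{\pi W}\,\Im\!\Big[\beta^2+\beta\sqrt{\beta^2+E}\Big].\label{nu}
\end{equation}

Finally, $\beta_1\chi_2+\beta_2\chi_1\ge2\sqrt{\beta_1\beta_2\chi_1\chi_2}=2\beta_1\beta_2$, with equality only at $E=0$. We obtain the sharp bound
\begin{equation}
\nu(E)\ge\nu_0=\frac{W}{8\pi^3}\,\langle m_+^{3/2}\rangle\langle m_-^{3/2}\rangle.\label{nu0}
\end{equation}
No choice of doping restores the semimetal. In the isotropic model, with $E_0=W^2/128\pi^2$,
\begin{equation}
\nu(E)=\frac{\nu_0}{2}\left[1+\sqrt{\frac{1+\sqrt{1+E^2/E_0^2}}{2}}\,\right].
\end{equation}
This tends to the clean result $\sqrt{|E|}/2\pi^2$ for $|E|\gg E_0$. The scaling $\ell\sim1/W$ of the mean free path agrees with the non-interacting estimate of Ref.~\onlinecite{LRG}.

Equation (\ref{main}) turns this into a statement about the interacting system at finite $N$. The quantity
\[
\delta^{-2}\big[2\Omega_N(\mu)-\Omega_N(\mu+\delta)-\Omega_N(\mu-\delta)\big]
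\]
is the compressibility averaged over a window of half-width $\delta$. In any volume it differs from its $N=\infty$ value by at most $4\varepsilon_N/\delta^2$. Take $\delta=N^{-1/20}$, and send $L\to\infty$ before $N\to\infty$. At the node this quantity tends to $\nu(0)\simeq\nu_0$ for small $W>0$, whereas it tends to zero in the clean interacting system.

\subsection{Screening}

Expanding (\ref{Oinf}) to second order in $\rho$ gives the static interaction between unit test charges:
\begin{equation}
V_{\rm eff}(\mathbf q)=\frac1N\,\frac1{q^2/\alpha+\Pi(\mathbf q)},
\end{equation}
where $-\Pi$ is the second variation of $\Omega^0_\infty$. At $W=0$ and $\mu=0$ one has $\Pi\propto|\mathbf q|$. This is the $N=\infty$ form of Abrikosov's partial screening~\cite{Abrikosov}.

For $W>0$ we linearize (\ref{dyson}) in $\phi=e^{i\mathbf q\cdot x}$. Write $\delta\cM(x,x)=Ye^{i\mathbf q\cdot x}$ and $G_{\mathbf k}=(\zeta-h(\mathbf k))^{-1}$. Then
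\begin{gather}
Y=\cB_{\mathbf q}\big[1+\cS[Y]\big],\qquad \cB_{\mathbf q}[Y]=\int_{\mathbf k}G_{\mathbf k+\mathbf q}YG_{\mathbf k},\nonumber\\
\Pi(\mathbf q)=-\frac1\pi\,\Re\int_0^\infty d\eta\,\tr Y.\label{ladder}
\end{gather}
A constant $\phi$ is a shift of $\mu$, so $\Pi(0)=\nu$. To conclude that screening is metallic, we must show that the impurity ladder has no singularity as $\mathbf q$ and $\eta$ tend to zero together.

We use the Hilbert--Schmidt norm on $4\times4$ matrices, in which $\|\cS\|\le W$. Cubic symmetry gives $\int_{\mathbf k}G_{\mathbf k}G_{\mathbf k}^\dagger=I$. By the Cauchy--Schwarz inequality,
\begin{equation}
\big|\tr Y'^\dagger\cB_0[Y]\big|=\Big|\int_{\mathbf k}\tr(G_{\mathbf k}^\dagger Y')^\dagger YG_{\mathbf k}\Big|\le I\,\|Y'\|_2\|Y\|_2 .
\end{equation}
Equality for nonzero $Y,Y'$ would require $G_{\mathbf k}^\dagger Y'=cYG_{\mathbf k}$ with a constant $c\ne0$. This is the condition
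\[
Y'(\zeta-h)=c\,(\bar\zeta-h)Y .
\]
Setting $\mathbf k=0$ gives $Y'=c\theta Y$ with $\theta=\bar\zeta/\zeta$, and then $hY=\theta Yh$. The functions $k^2$ and $d_a$ are linearly independent, so $\Gamma_aY=\theta Y\Gamma_a$ for every $a$. Applying this twice gives $\theta^2=1$.

Now $\Im\zeta>0$ even at $\eta=0$, where $\Im\zeta=\pi W\nu/4$. Hence $\theta\neq1$, so $\theta=-1$ and $Y$ anticommutes with all five $\Gamma_a$. We saw in Sec.~\ref{sec:model} that this is impossible. The absence of particle-hole symmetry thus gives the strict inequality
\[
\|\cB_0\cS\|<WI\le1\qquad\text{for all }\eta\ge0 .
\]
The bubble is continuous in $\mathbf q$ and $\eta$ and is $O(\eta^{-2})$ at large $\eta$. The ladder therefore converges uniformly for small $\mathbf q$, and $\Pi$ is continuous at $\mathbf q=0$. We conclude that
\begin{equation}
\lim_{\mathbf q\to0}V_{\rm eff}(\mathbf q)=\frac1{N\nu}\le\frac1{N\nu_0}\label{Veff0}
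\end{equation}
for every $\alpha>0$. The non-Fermi liquid singularity is removed completely, and the remaining interaction is of order $1/NW$.

\subsection{Transport}

We finish with the dc conductivity of the isotropic model in the continuum limit. This is a diagrammatic calculation at $N=\infty$ and is not covered by the error bound (\ref{main}). Crossed impurity lines and Coulomb corrections to the irreducible response are of relative order $1/N$. Ladder corrections to the current vertex vanish, because $h$ is even in $\mathbf k$ while $v=\partial h/\partial k_x$ is odd. The conductivity per flavor is thus
\[
\sigma=\frac{e^2}{\pi}\int_{\mathbf k}\tr(v\,\Im G_{\mathbf k}\,v\,\Im G_{\mathbf k}).
\]

Let $P_\pm$ be the band projectors and $A_\pm=-\Im(s^2\mp k^2)^{-1}$. The $d_a$ are harmonic and $\sum_ad_a^2=k^4$, so $\sum_a|\nabla d_a|^2=10k^2$. The angular averages of $\tr vP_\pm vP_\pm$ and $\tr vP_+vP_-$ are then $8k^2/3$ and $4k^2$. Hence
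\begin{equation}
\sigma=\frac{e^2}\pi\int_{\mathbf k}k^2\Big[\tfrac83(A_+^2+A_-^2)+8A_+A_-\Big].
\end{equation}
For $\Re a,\Re b>0$ we have
\[
\int_{\mathbf k}\Big[\frac{k^2}{(k^2+a^2)(k^2+b^2)}-\frac1{k^2}\Big]=-\frac{a^2+ab+b^2}{4\pi(a+b)} .
\]
Applying this with $a,b\in\{s,\bar s,-is,i\bar s\}$ gives
\begin{gather*}
\int_{\mathbf k}k^2A_+^2=\frac{s_1^2}{16\pi s_2},\qquad\int_{\mathbf k}k^2A_-^2=\frac{s_2^2}{16\pi s_1},\\
\int_{\mathbf k}k^2A_+A_-=\frac{s_1s_2}{8\pi(s_1+s_2)} .
\end{gather*}
Therefore
\begin{equation}
\sigma=\frac{e^2}{\pi^2}\Big[\frac{s_1^3+s_2^3}{6s_1s_2}+\frac{s_1s_2}{s_1+s_2}\Big],\qquad\nu=\frac{s_1+s_2}{2\pi^2}.
\end{equation}

The imaginary part of (\ref{quad}) gives $s_1s_2=\beta_1(s_1+s_2)$, so that $(s_1+s_2)^2/s_1s_2=4\nu/\nu_0$. Restoring units, the diffusion constant $D=\sigma/e^2\nu$ is
\begin{equation}
D=\frac{\hbar}{2m}\Big[\frac{4\nu}{3\nu_0}-1+\frac{\nu_0}{2\nu}\Big]\ \ge\ \frac{5\hbar}{12m}.\label{D}
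\end{equation}
Equality holds at the node, and the Drude result is recovered for $|E|\gg E_0$.

The nodal value of $D$ is independent of $W$ and $\alpha$. The nodal conductivity, $\sigma=5e^2W/48\pi^3$, increases with disorder. A cube whose side is the crossover length $1/|s|=4\sqrt2\pi/W$ has total conductance $(5\sqrt2/6\pi)\,Ne^2/h$.

\section{\label{sec:end}Concluding Remarks}

We have replaced the one-loop instability by constraints that hold at any coupling in three dimensions. For many flavors mixed by the disorder, we have also found where the runaway flow ends. The solution needs neither isotropic bands nor time-reversal symmetry, the two simplifications made in Ref.~\onlinecite{NP}.

It confirms one part of the picture proposed there: the leading equation of state is that of a non-interacting disordered system. The reason is the large number of flavors, however, and not a Coulomb coupling that fades under renormalization. By (\ref{Veff0}), the dimensionless interaction $N\nu V_{\rm eff}(0)$ equals one however small $\alpha$ is. The ratios of the disorder strengths play no role, and there is no localized phase at the node in this limit.

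At large but finite $N$ we expect two kinds of correction. Above the crossover scale, the logarithms of the clean theory renormalize $m$ and $W$, so our formulas should be read with their running values. Below it, interference and interaction corrections converge in the infrared in three dimensions and are small when the conductance is large~\cite{LR}. The metal should therefore be stable. We have not proved this down to zero energy, since (\ref{main}) controls only energy windows that shrink as a power of $N$.

Two problems remain open. At $N=1$ the conductance at the crossover scale is of order $e^2/h$, and our results do not decide between a metal and an insulator. With flavor-blind disorder even the large-$N$ problem remains a random Hartree theory, which we have not solved. The screening bound (\ref{TF}) applies to both.

\appendix
\section{Error bound for the Dyson equation}

We prove (\ref{free}), using the perturbation argument of Haagerup and Thorbj\o rnsen~\cite{HT} and keeping all constants independent of $L$. Let $\hat G=N^{-1}\sum_iG_{ii}$ and $\delta G=\hat G-\cG$. Gaussian integration by parts in $(Z-V)G=1$ gives
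\begin{gather}
(Z-\cS[\cG])\,\cG=1+R_1+R_2,\\
R_1=\frac1{N^2}\sum_{ij}\E\,\cS[G_{ji}]G_{ji},\qquad R_2=\E\,\cS[\delta G]\,\delta G.\nonumber
\end{gather}

Let $u$ and $w$ be unit vectors in site and spinor space. From $\|G\|\le1/\eta$ we have
\[
\sum_{ij}\|G_{ji}(x,x)\|^2\le\frac{4N}{\eta^2},\qquad\sum_{ij}\|G_{ji}w\|^2\le\frac N{\eta^2}.
\]
We apply Cauchy--Schwarz, first in $(i,j)$ and then in $x$, to
\[
|\langle u,R_1w\rangle|\le\frac W{N^2}\,\E\sum_{x,i,j}|u_x|\,\|G_{ji}(x,x)\|\,|(G_{ji}w)_x| .
\]
This yields $\|R_1\|\le2W/N\eta^2$.

Each of the sixteen entries of $\hat G(x,x)$ has the form $\Tr(BG)$ with $\|B\|_2^2=1/N$. Its gradient is $GBG$, so (\ref{poincare}) gives
\[
\E\|\delta G(x,x)\|^2\le\frac{128W}{N^2\eta^4}.
\]
We also have $\E\|\delta G\,w\|^2\le\eta^{-2}$. Cauchy--Schwarz, first over the disorder and then in $x$, yields $\|R_2\|\le12W^{3/2}/N\eta^3$. Writing $\eta=t\sqrt W$,
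\begin{equation}
\|R_1+R_2\|\le r\equiv\frac{2t^{-2}+12t^{-3}}N .
\end{equation}

Set $\cG'=(Z-\cS[\cG])^{-1}$. Since $\Im\cG<0$, we have $\Im\cG'<0$ and $\|\cG'\|\le1/\eta$. Hence $\|\cG-\cG'\|\le r/\eta$. The operator $\cG'$ solves (\ref{dyson}) exactly with $Z$ replaced by $Z'=Z-\cS[\cG-\cG']$, and $\|Z-Z'\|\le Wr/\eta$. If $r\le t^2/2$, then $\Im Z'\ge\eta/2$, and uniqueness gives $\cG'=\cM(Z')$. Using (\ref{lip}),
\begin{equation}
\eta\,\|\cG-\cM(Z)\|\le r\,(1+2t^{-2}).\label{stab}
\end{equation}

For $N\ge28$, the condition $r\le t^2/2$ holds for all $t\ge t_0=(28/N)^{1/5}$. The right side of (\ref{stab}) is at most $42/Nt^5$ for $t_0\le t\le1$, and at most $42/Nt^2$ for $t\ge1$. For $t<t_0$ we use the fact that $(4L^3)^{-1}\Tr(1+\eta\,\Im\cG)$ and its counterpart for $\cM$ both lie in $[0,1]$. Inserting these bounds in (\ref{Omega0}) gives
\begin{equation}
|\Omega_N^0-\Omega_\infty^0|\le\frac{4\sqrt W}\pi\Big(t_0+\frac38t_0+\frac{42}N\Big)\le8\sqrt W\,N^{-1/5}.
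\end{equation}

\end{document}
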